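\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}

\title{Ulrich Schur bundles on two-step flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf conjectured that the flag variety $F(k_1,k_2;n)$, with its minimal polarization, has no Ulrich Schur bundle when $k_1\geq 3$ and $k_2-k_1\geq 3$. We disprove this with an infinite family beginning with $F(12,16;17)$, and we show that the family contains every counterexample with $k_2=n-1$. This completes the classification of Ulrich Schur bundles on the varieties $F(1,k;n)$.
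\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

We work over $\mathbb{C}$. For $0<k_1<k_2<n$, the \emph{two-step flag variety} $F=F(k_1,k_2;n)$ parametrizes chains $V_1\subset V_2\subset\mathbb{C}^n$ with $\dim V_i=k_i$. Let $\mathcal U_1,\mathcal U_2,\mathcal U_3$ be the successive quotients of the tautological flag. Their ranks are $\alpha=k_1$, $\beta=k_2-k_1$ and $\gamma=n-k_2$, and $F$ has dimension
\[N=\alpha\beta+\beta\gamma+\alpha\gamma .\]
The \emph{minimal polarization} $\cO(1)$ is the tensor product of the two Pl\"ucker line bundles.

A \emph{Schur bundle} on $F$ is a bundle
\[E_\lambda=S_{\lambda^1}\mathcal U_1^*\otimes S_{\lambda^2}\mathcal U_2^*\otimes S_{\lambda^3}\mathcal U_3^*,\]
where $\lambda=(\lambda^1|\lambda^2|\lambda^3)$ consists of three non-increasing integer sequences of lengths $\alpha,\beta,\gamma$. These are the irreducible homogeneous bundles on $F$. A vector bundle $E$ on $F$ is \emph{Ulrich} if
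\[H^i(F,E(-t))=0\qquad\text{for all $i$ and all } 1\leq t\leq N.\]
Equivalently, its module of twisted sections is a maximal Cohen--Macaulay module with a linear resolution, generated in degree $0$ \cite{ESW}.

Irreducible homogeneous Ulrich bundles were classified on Grassmannians by Costa and Mir\'o-Roig \cite{CM}, on isotropic Grassmannians by Fonarev \cite{Fo}, and on exceptional varieties of Picard number one by Lee and Park \cite{LP}. In higher Picard number, and for the minimal polarization, there are none in types $B$, $C$, $D$ by Fang and Nakayama \cite{FN}, and none in types $E_6$, $F_4$, $G_2$ by Nakayama \cite{Na}. Type $A$ was studied by Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf \cite{CCHMW}. They excluded flags with three or more steps, and classified the Ulrich Schur bundles on $F$ when $\beta\leq2$ and when $\alpha,\gamma\leq 2$. Up to duality, all remaining cases fall under their conjecture:
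\begin{quote}
\emph{If $k_1\geq3$ and $k_2-k_1\geq3$, then $F(k_1,k_2;n)$ has no Ulrich Schur bundle.}
\end{quote}
Coskun and Jaskowiak \cite{CJ} proved it for $k_2-k_1=3$.

We show that the conjecture is false (Corollary \ref{cor-false}), and we determine what replaces it on the varieties $F(n-k,n-1;n)\cong F(1,k;n)$. For $k\geq4$ and $n-k\geq3$, such a variety has an Ulrich Schur bundle if and only if $k-1$ is a power of $2$ and $N$ is an odd power of $k-1$, and the bundle is then unique (Corollary \ref{cor-class}). The counterexamples need only the short construction in Proposition \ref{prop-constr}; most of the paper proves the converse. We do not classify the bundles in the remaining cases with $\alpha,\gamma\geq2$.

In Section \ref{sec2} we translate the problem into one about sets of integers. That problem is solved in Section \ref{sec3}, and Section \ref{sec4} writes out the first members of the family.

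\section{Preliminaries}\label{sec2}

All intervals are sets of integers, and $0\in\NN$. For $A\subset\ZZ$ we write $2A=\{2a:a\in A\}$.

\subsection{Bott's theorem and Ulrich pairs}
We recall the reduction in \cite[Section 3]{CCHMW}. Let $\rho=(n-1,\dots,1,0)$ and write
\[\lambda+\rho=(a_1,\dots,a_\alpha\,|\,b_1,\dots,b_\beta\,|\,c_1,\dots,c_\gamma).\]
Each of the three blocks is strictly decreasing. By Bott's theorem \cite[Section 4.1]{We}, all the cohomology of $E_\lambda$ vanishes exactly when $\lambda+\rho$ has a repeated entry. Twisting by $\cO(-t)$ subtracts $2t$, $t$ and $0$ from the three blocks. Hence $E_\lambda$ is Ulrich if and only if the $N$ numbers
\[a_i-b_j,\qquad b_j-c_l,\qquad (a_i-c_l)/2\]
are $1,\dots,N$ in some order.

When $\alpha=1$, put $x_j=a_1-b_j$ and $z_l=(a_1-c_l)/2$. Then $b_j-c_l=2z_l-x_j$, which leads to the following notion.

\begin{definition}
Let $X,Z\subset\ZZ$ be finite and nonempty, with $|X|=\beta$ and $|Z|=\gamma$. We call $(X,Z)$ an \emph{Ulrich pair} if the $\beta+\gamma+\beta\gamma$ integers
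\[x,\qquad z,\qquad 2z-x\qquad\qquad(x\in X,\ z\in Z)\]
are distinct and form an interval. We denote this interval by $I$ and put $Y=2Z-X$, so that $I=X\sqcup Y\sqcup Z$.
\end{definition}

Translating both sets by the same integer, or negating both, gives another Ulrich pair. No element of $Z$ is an end of $I$, since $z$ is the midpoint of $x$ and $2z-x$. A pair with $I=[1,N]$ comes from $\lambda+\rho=(0\,|-X\,|-2Z)$. We therefore have:

\begin{proposition}\label{prop-dict}
The weights $\lambda$ for which $E_\lambda$ is Ulrich on $F(1,k;n)$, up to adding a constant to all entries, correspond bijectively to the Ulrich pairs with $\beta=k-1$ and $\gamma=n-k$, up to translation.
\end{proposition}

Adding a constant to $\lambda$ does not change the vector bundle $E_\lambda$. Passing to annihilators gives an isomorphism $F(1,k;n)\cong F(n-k,n-1;n)$ which respects $\cO(1)$ and the class of Schur bundles.

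\subsection{Direct sums of sets of integers}
A \emph{run} of a finite set $A$ is a maximal interval contained in $A$. A \emph{gap} of $A$ is the interval between two successive runs. The length of an interval is its number of elements. The sum $A+B$ is \emph{direct} if each of its elements has only one expression $a+b$.

For $A\subset\NN$ put $A(\xi)=\sum_{a\in A}\xi^a$. Suppose that $A,B,A',B'\subset\NN$ contain $0$, that $A,A'$ agree below some $u>0$, and that $B,B'$ agree below $u$. If $A(\xi)B(\xi)$ and $A'(\xi)B'(\xi)$ have the same coefficient of $\xi^u$, then
\begin{equation}\label{eq-compare}
1_A(u)+1_B(u)=1_{A'}(u)+1_{B'}(u).
\end{equation}

We also need a truncated form of the basic step in de Bruijn's description of number systems \cite{dB}.

\begin{lemma}\label{lem-block}
Let $A,B\subset\NN$ contain $0$, and suppose that $A+B$ is direct and contains $[0,h)$. Suppose that $[0,m)\subset A$ and $m\in B$ for some $m\geq1$, and call the intervals $[im,im+m)$ blocks. Then $B\cap[0,h)\subset m\ZZ$, and $A\cap[0,h)$ is the intersection of $[0,h)$ with a union of blocks.
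\end{lemma}

\begin{proof}
The assertion holds below $m$, because $A\cap B=\{0\}$. Assume it holds below $im$, where $0<im<h$. The sums $a+b$ with $a,b<im$ form a union of blocks. If $K=[im,im+m)$ is one of these blocks, then $K$ misses $A\cup B$ by directness. Otherwise $im\in A\cup B$. If $im\in B$, then $K=im+[0,m)$ contains no element of $A$ and no other element of $B$.

Suppose that $im\in A$, and that $t<h$ is the first element of $K$ outside $A$. Write $t=a+b$. Then $b\geq m$, so $a<im$, so $b\geq im$. As $[im,t)\subset A$, we get $b=t$. Now $im+m=(im+m-t)+t$ contradicts directness. Thus $K\cap[0,h)$ lies in $A$ and misses $B$.
\end{proof}

\section{Main results}\label{sec3}

We begin with the construction. Fix $r,s\geq1$ and put $Q=2^{2s+1}$. For $0\leq j\leq 2s$ let
\[M_j=\Big\{\sum_{i=0}^{r-1}e_iQ^i\ :\ -2^j<e_i\leq 2^j\Big\}.\]
These sets are nested: $M_0\subset M_1\subset\dots\subset M_{2s}$. Define
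\[X_{r,s}=M_0,\qquad Z_{r,s}=(M_1\setminus M_0)\cup(M_3\setminus M_2)\cup\dots\cup(M_{2s-1}\setminus M_{2s-2}).\]

\begin{proposition}\label{prop-constr}
$(X_{r,s},Z_{r,s})$ is an Ulrich pair with
\[\beta=2^r,\qquad \gamma=\beta^{2s}-\beta^{2s-1}+\dots+\beta^2-\beta,\qquad |I|=\beta^{2s+1}.\]
\end{proposition}

\begin{proof}
For $j=2s$ the digits $e_i$ range over $Q$ consecutive integers. So $M_{2s}$ is an interval, the digits of each of its elements are unique, and $|M_j|=\beta^{j+1}$. Every integer in $(-2^{j+1},2^{j+1}]$ is uniquely of the form $2e-\epsilon$ with $e\in(-2^j,2^j]$ and $\epsilon\in\{0,1\}$. Therefore $(z,x)\mapsto 2z-x$ is a bijection $M_j\times M_0\to M_{j+1}$ for $j<2s$. For $0<j<2s$ it restricts to a bijection
\[(M_j\setminus M_{j-1})\times M_0\longrightarrow M_{j+1}\setminus M_j.\]
Thus the numbers $2z-x$ fill the layers $M_2\setminus M_1,\dots,M_{2s}\setminus M_{2s-1}$ of even index without repetition. The other layers of $M_{2s}$ make up $X_{r,s}$ and $Z_{r,s}$.
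\end{proof}

The pairs with $r=1$ have $\beta=2$ and so belong to the classification in \cite{CCHMW}. We will show that those with $r\geq2$ are the only ones with $\beta,\gamma\geq3$.

In the next five lemmas, $(X,Z)$ is an arbitrary Ulrich pair with $\beta,\gamma\geq3$. Put
\begin{align*}
P&=X-\min X, & L&=\max P, & R&=L-P, & p&=\min X-\min Y,\\
T&=Z-\min Z, & D&=\max T, & \bar T&=D-T, & q&=\max Y-\max X.
\end{align*}
The set $Y$ is a translate of the direct sum $2T+R$. So $p+q=2D$, and $p,q\neq0$ because $X\cap Y=\emptyset$. Negating the pair exchanges $p$ and $q$. We may therefore assume that $p\geq q$, and translate so that $\min Y=0$. Put
\[w=\frac{L+p}{2}=\min Z,\qquad \bar w=\frac{L+q}{2}=L+D-w=w-D+q.\]
Then $\bar w\leq w$, the integers $L,p,q$ have the same parity, and $X=p+P=2w-R$. Reading $I$ from its two ends gives
\begin{align}
I&=(2T+R)\sqcup(p+P)\sqcup(w+T),\label{eq-bot}\\
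\max Y-I&=(2\bar T+P)\sqcup(q+R)\sqcup(\bar w+\bar T).\label{eq-top}
\end{align}
The first interval starts at $0$ and the second at $\min(0,q)$. Two consequences will be used often.
\begin{itemize}
\item[(D)] No positive integer is both a difference of two elements of $R$ (equivalently, of $P$) and a difference of two elements of $2T$ (equivalently, of $2\bar T$).
\item[(G)] Every gap of $Z$ is a disjoint union of intervals, each having the length of some run of $R$.
\end{itemize}
Let $[0,m)$ be the first run of $R$, and let $d$ be the least positive element of $T$. By (D), distinct elements of $2T$ differ by at least $m$. In particular $D\geq m$.

\begin{lemma}\label{lem-first}
We have $m=2d$ and $m<\min(L,p,w)$. Every run of $R$ has length at most $m$.
\end{lemma}

\begin{proof}
Suppose first that $R$ is an interval. Then $X$ and the $\gamma$ sets $2z-X$ are disjoint intervals of length $\beta$. At least two of the latter lie on the same side of $X$. Let $2z_1-X$ be the outermost one on that side and $2z_2-X$ the next. Each $z$ is the midpoint of the centres of $X$ and $2z-X$, so the only integer that can lie between these two intervals is $z_1$. Hence $2|z_1-z_2|\in\{\beta,\beta+1\}$. Since $\beta\geq3$, the gap of $Z$ between $z_1$ and $z_2$ has length strictly between $0$ and $\beta$. This contradicts (G).

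So $L>m$. We have $p\geq D\geq m$. If $p=m$, then $2T=\{0,m,2m\}$ and $p\in X\cap Y$. Hence $p>m$, and so $w>m$. By \eqref{eq-bot}, $m\in 2T+R$. Since $m\notin R$, this forces $m=2d$. The last assertion follows from (D).
\end{proof}

\begin{lemma}\label{lem-ends}
We have $q>0$. Thus both ends of $I$ lie in $Y$.
\end{lemma}

\begin{proof}
Suppose that $q<0$. Adding $|q|$ to \eqref{eq-top} gives
\begin{equation}\label{eq-shift}
I=R\sqcup(|q|+2\bar T+P)\sqcup\big(\tfrac{L+|q|}{2}+\bar T\big).
\end{equation}
Here $|q|\geq m$, since $|q|\notin R$, and so $(L+|q|)/2>m$. The integer $m$ must then lie in the second set, so $|q|=m$. Consequently $p=2D+m$, the number $L$ is even, and $w=D+(L+m)/2$.

If $L<2D$, then $L+1<w<p$. Lemma \ref{lem-block} for $R$ and $2T$, with $h=w$, shows that $m$ divides $L+1$. This is impossible because $m$ and $L$ are even. So $L\geq2D$.

Put $e=(L-m)/2$ and
\[\Delta=(2T\setminus\{0\})-m,\qquad \bar\Delta=2\bar T\setminus\{2D\}=(2D-m)-\Delta.\]
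Both sets contain $0$. Subtract the generating functions of \eqref{eq-bot} and \eqref{eq-shift} modulo $\xi^w$, and divide by $\xi^m$. This gives
\begin{equation}\label{eq-delta}
\Delta(\xi)R(\xi)-\bar\Delta(\xi)P(\xi)\equiv\xi^e\,\bar T(\xi)\pmod{\xi^{e+D}}.
\end{equation}
By (D), $\Delta\cap P=\bar\Delta\cap R=\{0\}$. Induction using \eqref{eq-compare} now shows that $\Delta,\bar\Delta$ agree below $e$, and that $R,P$ agree below $e$. Since $2e\geq 2D-m$, reflection gives $\Delta=\bar\Delta$. Since $L=2e+m$, reflection also gives
\[R(\xi)-P(\xi)=\xi^e\sum_{j=0}^m f_j\xi^j,\qquad f_{m-j}=-f_j.\]
Neither $\Delta$ nor $\bar T$ meets $(0,d)$. So \eqref{eq-delta} gives $f_0=1$ and $f_j=0$ for $0<j<d$, and it becomes
\[\bar T(\xi)\equiv(1-\xi^m)\bar\Delta(\xi)\pmod{\xi^D}.\]
The coefficient of $\xi^d$ shows that $d\notin\bar T$. If $D>m$, the coefficient of $\xi^m$ shows that $m\in\bar\Delta$, so $d\in\bar T$. If $D=m$, then $T=\{0,d,2d\}$ and again $d\in\bar T$. This is a contradiction.
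\end{proof}

\begin{lemma}\label{lem-even}
Suppose that $L$ is even.
\begin{enumerate}
\item $R$ does not meet $[w-D,w]$. The part $R_-$ of $R$ below this interval is a union of pairs $\{2i,2i+1\}$, and the part $R_+$ above it is a union of pairs $\{2i-1,2i\}$.
\item If the two largest elements of $T$ differ by $d'>1$, then $(w-D-d',w-D)$ is a run of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq-bot} and \eqref{eq-top},
\begin{align*}
1_R(t)&=1-1_P(t-p)-\sum_{0\neq a\in2T}1_R(t-a) &&(0\leq t<w),\\
1_P(t)&=1-1_R(t-q)-\sum_{0\neq a\in2\bar T}1_P(t-a) &&(0\leq t<\bar w).
\end{align*}
All the shifts $p,q,a$ are positive and even. Also $w-p<\bar w$ and $\bar w-q<w$. A simultaneous induction on $i$ therefore shows that $1_R(2i)=1_R(2i+1)$ if $2i+1<w$, and that $1_P(2i)=1_P(2i+1)$ if $2i+1<\bar w$. As $R=L-P$, the second statement says that $1_R(2i-1)=1_R(2i)$ if $2i-1>w-D$.

Together these show that $1_R$ is constant on $(w-D,w)$. So $X=2w-R$ contains all or none of $(w,w+D)$. Since $\gamma\geq3$, the set $Z$ meets this interval, and it also contains $w$ and $w+D$. Hence $X$ misses $[w,w+D]$, and (1) follows.

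The sets $2T+R_-$ and $2w-R_+$ consist of pairs $\{2i,2i+1\}$ and lie below $w+D$. The rest of $X\cup Y$ consists of pairs $\{2i-1,2i\}$. So $w+D+1$ lies in a pair of the second kind, and since $w+D\in Z$, the number $w+D$ is even. The gap $(w+D-d',w+D)$ of $Z$ is then tiled by pairs of the first kind. It misses $X$, so it lies in $2T+R_-$. If $2t+b$ is in this gap, with $t\in T$ and $b\in R_-$, then $2t>2D-d'$, so $t=D$. Thus the gap is a run of $2D+R$, which proves (2).
\end{proof}

Put $W=2T\sqcup\{p\}$ and $\bar W=2D-W=2\bar T\sqcup\{q\}$.

\begin{lemma}\label{lem-sym}
The set $X$ is symmetric, that is, $R=P$.
\end{lemma}

\begin{proof}
Suppose not, and let $u$ be the least integer lying in exactly one of $R$ and $P$. Then $0<u<L/2<\bar w$. Since $p,q>0$, equations \eqref{eq-bot} and \eqref{eq-top} give
\[W(\xi)R(\xi)\equiv\frac1{1-\xi}\equiv\bar W(\xi)P(\xi)\pmod{\xi^{u+1}}.\]
So $W$ and $\bar W$ agree below $u$. By (D), $u\notin 2T\cup2\bar T$. If $u\in P$, then \eqref{eq-compare} gives $u\in W\setminus\bar W$. Then $u=p>q$, so $q\in W$, and $p=2D-q\in\bar W$, a contradiction. Hence $u\in R$ and $u\in\bar W\setminus W$. In other words,
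\[u=q\in R\setminus P,\qquad q<p,\qquad 2q<L.\]
As $m\notin R$, there are two cases.

\smallskip
\emph{Case 1: $q>m$.} Let $j\geq2$ be least with $jm\notin2T$. Directness gives $R\cap[0,jm)=[0,m)$, so $jm\leq q<\min(p,w)$. Thus $jm\in2T+R$, and this forces $jm\in R$. Since $W$ and $\bar W$ agree below $q$, the set $2\bar T$ contains $m$ and $(j-1)m$.

We have $q+m\leq 3q/2<\bar w$ and $q+m\notin q+R$. So $q+m=a+b$ with $a\in2\bar T$ and $b\in P$. Neither $a$ nor $b$ lies in $[q,q+m)$, which is contained in $q+R$. If $a,b<q$, then $a\in2T$ and $b\in R$, and $a+b=m+q$ contradicts directness. If $a=q+m$, then $a-m=q$ contradicts (D). If $b=q+m$, then $(j-1)m+b=q+jm$ lies in both $2\bar T+P$ and $q+R$. So this case does not occur.

\smallskip
\emph{Case 2: $q<m$.} The first run of $P$ is $[0,q)$, and $2D=p+q$. Hence
\begin{equation}\label{eq-cover}
[p,p+q+m)\subset X\cup(2D+R).
\end{equation}
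Suppose that $w<p$, so that $L<w$. The last run of $R$ has length $q<m$, and Lemma \ref{lem-block} with $h=w$ forces $L+1=w$. Then $p=w+1$, and $w+d\in Z$ contradicts \eqref{eq-cover}.

So $p<w$, and Lemma \ref{lem-block} applies to $R$ and $2T$ with $h=p$. Every element of $2T$ other than $2D$ is at most $2D-m<p$, hence is a multiple of $m$. We claim that $m$ divides $p$. Otherwise let $p_0$ be the largest multiple of $m$ below $p$, and write $p_0=a+b$ with $a\in2T$, $b\in R$. If $a>0$, then $[b,b+m)\subset R$, so $p\in Y$, which is false. If $a=0$, then $p_0+m\in 2d+R$ contradicts \eqref{eq-cover}, since $d\neq D$. This proves the claim. It follows that $p\geq2m$, that $L$ and $q$ are even, and that
\begin{equation}\label{eq-low}
R\cap[0,p+q+m)\ \text{ is a union of blocks } [im,im+m)\subset[0,p).
\end{equation}

Let $p-em$, with $e\geq1$, be the second largest element of $2T$. By Lemma \ref{lem-even}(2), $R$ has a run $J$ of length $(q+em)/2-1$ ending at $w-D-1$. This length is at most $m$, so $e\leq2$.

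Suppose that $e=2$. Put $\nu=p/m$, $A=\frac1m(2T\setminus\{2D\})$ and $B=\{i<\nu:im\in R\}$. The sum $A+B$ is direct, contains $[0,\nu)$ and omits $\nu$. Also $1\in A$ and $\max A=\nu-2$. So $\nu-1=a+b$ with $a\in A$ and $0<b\in B$, and then $a+1<\nu$ and $a+1\notin A$. Apply Lemma \ref{lem-block} with $h=\nu$, the block length being the least positive element of $B$, which is at least $2$. We find that $a$ ends a block, so $a-1\in A$. Now $(a-1)+b=(\nu-2)+0$ contradicts directness.

Hence $e=1$, and $J$ is shorter than $m$. By \eqref{eq-low} we get $w-D>p+q+m$. Thus
\[w>p+q+m,\qquad \bar w=w-D+q>2q+2m.\]
The nonzero elements of $2\bar T$ are congruent to $q$ modulo $m$, and the least of them is $q+m$. So $q+m\notin P$ by (D). Since also $q\notin P$, it follows from \eqref{eq-top} that each of $2q+m$ and $2q+2m$ lies in $P$ or in $q+R$. Now $q+m\notin R$ by (D), so $2q+m\in P$. Then $2q+2m\notin P$ by (D), so $q+2m\in R$. By \eqref{eq-low}, $2m\in R$.

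Finally consider $y=p+q+m=2D+m<w$. It lies neither in $X$ nor in $2D+R$. So $y=a+b$ with $b\in R$ and $a\in2T$ a multiple of $m$. If $a>0$, then $b-q\in R$ by \eqref{eq-low}, and $p+m\in a+R$ contradicts \eqref{eq-cover}. So $y\in R$. Then $m+y=2D+2m$ has two expressions in $2T+R$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-pairs}
There is a set $\Gamma\subset\NN$ containing $0$, with largest element $\ell$ and least positive element $\kappa\geq2$, such that
\[P=2\Gamma+\{0,1\},\qquad \Gamma=\ell-\Gamma\subset\kappa\ZZ,\qquad T\cap[0,2\kappa)=\bar T\cap[0,2\kappa)=[0,\kappa).\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-sym}, the sums $W+R=X\cup Y$ and $\bar W+R$ are direct. They contain $[0,w)$ and $[0,\bar w)$ respectively. Apply Lemma \ref{lem-block} to $R$ and $W$ with $h=w$. Every run of $R$ inside $[0,w-2]$ has length $m$, and by symmetry so does every run inside $[L-w+2,L]$. Any other run contains $[L-w+1,w-1]$, which has $p-1\geq m$ elements. So all runs of $R$ have length $m$. By (G), $m=2d$ divides $d-1$. Hence $d=1$ and $m=2$.

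We show next that $L$ is odd. Suppose it is even, and put
\[c=p/2,\qquad \bar c=q/2,\qquad U=T\sqcup\{c\},\qquad \bar U=D-U.\]
By Lemma \ref{lem-even}, $R_-=2B+\{0,1\}$ for some set $B$. As $L/2=w-c$ lies in $[w-D,w]$, we have $R_+=L-R_-$. Therefore $p+R_-=2w-R_+$ lies below $w$, and $q+R_-$ lies below $q+w-D=\bar w$. Since $R_+$ lies above $w$, the direct sums $U+B$ and $\bar U+B$ contain $[0,c+\max B]$ and $[0,\bar c+\max B]$ respectively.

If $B=\{0\}$, then $U=[0,D]$, so $T$ has a gap of length $1$. This contradicts (G). Otherwise let $b\geq2$ be the least positive element of $B$. The runs of $U$ have length at most $b$. By Lemma \ref{lem-block}, every run of $U$ starting at or before $c$ has the form $[ib,ib+b)$. The same holds for every run of $\bar U$ starting at or before $\bar c$. Each run of $U$ is covered by one of these two statements, and the run containing $c$ is covered by both. So all runs of $U$ have the form $[ib,ib+b)$. It follows that $X\cup Y=2U+R$ is a disjoint union of intervals of length $2b$, and so $b$ divides the length of every gap of $T$. But the gap of $T=U\setminus\{c\}$ containing $c$ has length $1$ modulo $b$. This contradiction shows that $L$, $p$ and $q$ are odd.

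Since $W(\xi)R(\xi)\equiv\bar W(\xi)R(\xi)$ modulo $\xi^{\bar w}$, the sets $W$ and $\bar W$ agree below $\bar w$. By Lemma \ref{lem-block} they have only even elements there. So $q\geq\bar w$, that is, $L\leq\bar w$. As $L\in P$ and $\bar w\notin P$, we obtain $L<\bar w\leq w<p$.

Lemma \ref{lem-block} now gives $R=2\Gamma+\{0,1\}$ with $L=2\ell+1$ and $\Gamma=\ell-\Gamma$. Since $\beta\geq3$, the set $\Gamma$ has a least positive element $\kappa$, and $\kappa\geq2$ because $m=2$. The direct sums $T+\Gamma$ and $\bar T+\Gamma$ contain $[0,\ell]$. Hence $T$ and $\bar T$ contain $[0,\kappa)$ and miss $[\kappa,2\kappa)$. A last application of Lemma \ref{lem-block} gives $\Gamma\subset\kappa\ZZ$.
\end{proof}

These lemmas reduce the classification to an argument with powers of $2$.

\begin{theorem}\label{thm-main}
Up to translation, the Ulrich pairs with $\beta,\gamma\geq3$ are exactly the pairs $(X_{r,s},Z_{r,s})$ with $r\geq2$ and $s\geq1$.
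\end{theorem}

\begin{proof}
These are Ulrich pairs by Proposition \ref{prop-constr}. Each is invariant under the reflection given on digits by $e_i\mapsto1-e_i$, so it suffices to prove the converse up to translation and negation. By Lemmas \ref{lem-ends} and \ref{lem-pairs}, we may translate a given pair so that
\[X=2\Gamma+\{0,1\},\qquad I=(y_0,y_1],\qquad y_0=2\min Z-2\ell-2,\qquad y_1=2z,\]
where $z=\max Z$. The reflection $t\mapsto2\ell+1-t$ preserves $X$ and the conclusions of both lemmas, and it replaces $(y_0,y_1]$ by $(2\ell-y_1,2\ell-y_0]$. We may use it to exchange the two ends of $I$.

Identify sets with their characteristic functions. A function $\varphi$ on $\ZZ$ \emph{jumps} at $t$ if $\varphi(t+1)\neq\varphi(t)$. By Lemma \ref{lem-pairs},
\begin{equation}\label{eq-jumps}
\text{the jumps of $Z$ above $z-2\kappa$ are exactly $z-\kappa$ and $z$.}
\end{equation}
Let $\Phi$ be the linear operator on finitely supported functions that sends $\{t\}$ to $2t-X$. Thus
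\[\Phi(a,b]=\sum_{g\in\Gamma}(2a-2g,\,2b-2g],\]
and the Ulrich condition reads $Z+\Phi Z+X=I$. Put $X_j=\Phi^jX$. Then
\[X_j=\sum_{c\in\Lambda_j}(c-2^j,\,c+2^j],\qquad \Lambda_j=2^{j+1}\Gamma-2^j\Gamma-\dots-2\Gamma\subset2\kappa\ZZ,\]
where $\Lambda_j$ is counted with multiplicity and $\Lambda_0=2\Gamma$. Define $Z_0=Z$ and $Z_{j+1}=Z_j+(-1)^jX_j$. By induction,
\begin{equation}\label{eq-iter}
Z_{j+1}+\Phi Z_j=Z_j+\Phi Z_j+(-1)^jX_j=I.
\end{equation}
Valuations below are $2$-adic, and $v$ denotes the valuation of $\kappa$.

\smallskip
\emph{Step 1: $\kappa=2^v$, and for $j\leq v$ the function $Z_j$ jumps only at multiples of $2^j$ and takes only the values $0$ and $1$.}

Let $i\geq1$ be the largest integer $\leq v+1$ such that $2^i$ divides $y_0$ and $y_1$. By \eqref{eq-iter} and induction, $Z_j$ jumps only at multiples of $2^j$ for $j\leq i$. For $j\leq v$, the jumps of $X_j$ are congruent to $\pm2^j$ modulo $2\kappa$, so they have valuation $j$. Since $Z=Z_i-\sum_{j<i}(-1)^jX_j$, for each $j<i$ the jumps of $Z$ of valuation $j$ are exactly the jumps of $X_j$.

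Suppose that $i\leq v$. After reflecting we may assume that $y_1=2z$ has valuation $i$. Then $z$ and $z-\kappa$ both have valuation $i-1$, so both are congruent to $\pm2^{i-1}$ modulo $2\kappa$. Thus $\kappa\equiv\pm2^i$ modulo $2\kappa$. As $2^i\leq\kappa$, we get $\kappa=2^i$ and $i=v$.

Suppose that $i=v+1$. Exactly one of $z$ and $z-\kappa$ has valuation $v$, and by \eqref{eq-jumps} it is the largest jump $\mu$ of $X_v$. If $\kappa\neq2^v$, then $\kappa>2^{v+1}$, and $X_v$ also jumps at $\mu-2^{v+1}$. This contradicts \eqref{eq-jumps}.

In both cases $\kappa=2^v$ and $i\geq v$. For $1\leq j\leq v$, the function $Z_j$ is constant on each interval $(2^jt,2^j(t+1)]$. It agrees with $Z$ outside the intervals $(c-2^{j-1},c+2^{j-1}]$ with $c\in2\kappa\ZZ$, and these cover at most half of any interval of the first kind. So $Z_j$ takes only the values $0$ and $1$.

\smallskip
\emph{Step 2: $v$ is even.}

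Suppose that $v$ is odd. Then $Z_v=Z_{v-1}+X_{v-1}\geq X_{v-1}$. Choosing all elements of $\Gamma$ equal to $0$, or all equal to $\kappa$, shows that $0,2\kappa\in\Lambda_{v-1}$. By Step 1, $Z_v=1$ on $(0,\kappa]$ and on $(\kappa,2\kappa]$. Since $X_{v-1}(\kappa)=0$, we have $Z_{v-1}(\kappa)=1$, and so $(\Phi Z_{v-1})(2\kappa)\geq1$. Then $Z_v+\Phi Z_{v-1}$ is at least $2$ at $2\kappa$, contrary to \eqref{eq-iter}.

\smallskip
\emph{Step 3: $X_v$ contains both ends of $I$.}

Now $v\geq2$ is even, and \eqref{eq-iter} says that $Z_v$, $\Phi Z_v$ and $X_v$ are sets which partition $I$. In particular $\Lambda_v$ has no repetitions. Since it involves both $4\Gamma$ and $2\Gamma$, this implies $2\kappa\notin\Gamma$. Likewise $\Phi Z_v\leq1$ implies that $Z_v$ is disjoint from $Z_v+\kappa$, so every run of $Z_v$ has the form $(t\kappa,t\kappa+\kappa]$.

The set $X_v$ jumps only at odd multiples of $\kappa$, and $\Phi Z_v$ only at even multiples. So $Z_v$ and $X_v$ have the same jumps among the odd multiples of $\kappa$ other than $y_0,y_1$. Moreover $Z_v$ does not jump at $y_0$ or $y_1$, since each of its elements is the midpoint of two distinct elements of $I$. Hence every run of $Z_v$ is adjacent to $X_v$.

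Let $\mu=\max X_v=2^{v+1}\ell+\kappa\geq9\kappa$. Since $\mu-\kappa$ and $\mu-3\kappa$ lie in $\Lambda_v$, we have $(\mu-4\kappa,\mu]\subset X_v$. Suppose that $\mu<y_1$. Then $(\mu,\mu+\kappa]$ is a run of $Z_v$, and all other elements of $Z_v$ are at most $\mu-4\kappa$. Their images under $\Phi$ are at most $2\mu-8\kappa$. The image of $(\mu,\mu+\kappa]$ contains $2\mu+2\kappa$, but it omits $2\mu-2\kappa$ because $2\kappa\notin\Gamma$. As $2\mu-2\kappa>\mu+\kappa$, this element of $I$ lies in none of the three sets, a contradiction. So $\mu=y_1$. By reflection, $\min X_v=\min I$.

\smallskip
\emph{Step 4: determination of $X$ and $Z$.}

Since $2Z_v\subset I$, the set $Z_v$ has no element above $\mu/2$. So $X_v$ has no jump strictly between $\mu/2$ and $\mu$, which gives $(\mu/2,\mu]\subset X_v$. Put $G=\Gamma/\kappa$ and $g=\max G$. By the symmetry of $\Gamma$,
\[\Lambda_v=\mu-\kappa-2\kappa\,(G+2G+\dots+2^vG).\]
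For $0\leq t\leq2g$ we have $2\kappa t\leq4\ell<\mu/2$, so $X_v(\mu-2\kappa t)=1$. This means that
\[G(\xi)G(\xi^2)\cdots G(\xi^{2^v})\equiv\frac1{1-\xi}\pmod{\xi^{2g+1}}.\]
As $G(0)=1$, this congruence determines the coefficients of $G(\xi)$ up to degree $2g$ recursively. Put $Q=2\kappa=2^{v+1}$. By uniqueness of binary expansions, $\prod_{j\geq0}(1+\xi^{Q^j})$ is a solution. So $G$ consists of those sums of distinct powers of $Q$ that are at most $2g$.

Let $Q^h$ be the largest power of $Q$ not exceeding $g$. Then $1+Q+\dots+Q^h\leq2g$, so $G$ is the set of all sums of distinct elements of $\{1,Q,\dots,Q^h\}$. Hence $X=QG+\{0,1\}=X_{r,s}$ with $r=h+2$ and $s=v/2$. By the proof of Proposition \ref{prop-constr}, $X_j=M_j$ for $j\leq v$, and $X_v$ is an interval. Step 3 gives $X_v=I$, so $Z_v=0$. Therefore
\[Z=(X_1-X_0)+\dots+(X_{v-1}-X_{v-2})=Z_{r,s}.\qedhere\]
\end{proof}

\begin{corollary}\label{cor-class}
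Let $k\geq4$ and $n\geq k+3$. Then $F(1,k;n)$ has an Ulrich Schur bundle if and only if $k-1$ is a power of $2$ and
\[n=k-1+\frac{(k-1)^{2s+1}+1}{k}\]
for some $s\geq1$. In that case the bundle is unique.
\end{corollary}

\begin{proof}
The dimension of $F(1,k;n)$ is $N=k(n-k+1)-1$, so the displayed condition says that $N=(k-1)^{2s+1}$. Now apply Proposition \ref{prop-dict} and Theorem \ref{thm-main}, noting that $k$ and $n$ determine $r$ and $s$.
\end{proof}

The cases $k\leq3$ and $n\leq k+2$ are classified in \cite{CCHMW}, so the Ulrich Schur bundles are now known on every $F(1,k;n)$.

\begin{corollary}\label{cor-false}
For every $r\geq2$ there are infinitely many flag varieties $F(k_1,k_2;n)$ with $k_1\geq3$ and $k_2-k_1=2^r$ that have an Ulrich Schur bundle. In particular, the conjecture of \cite{CCHMW} is false.
\end{corollary}

\begin{proof}
For each $s\geq1$, Propositions \ref{prop-dict} and \ref{prop-constr} give such a bundle on
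\[F(1,\beta+1;\beta+\gamma+1)\cong F(\gamma,\beta+\gamma;\beta+\gamma+1).\]
Here $\beta=2^r$, and $\gamma\geq\beta^2-\beta\geq12$ increases with $s$.
\end{proof}

\section{Examples}\label{sec4}

\begin{example}
Take $r=2$ and $s=1$, so that $Q=8$. After translation by $28$, the pair is
\[X=\{28,29,36,37\},\qquad Z=\{19,20,21,22,27,30,35,38,43,44,45,46\}.\]
The sets $2z-X$ are listed below. Together with $X$ and $Z$ they contain each of $1,\dots,64$ once.
\[
\begin{array}{c|l@{\qquad}c|l@{\qquad}c|l}
z&2z-X&z&2z-X&z&2z-X\\ \hline
19&1,2,9,10 &27&17,18,25,26&43&49,50,57,58\\
20&3,4,11,12&30&23,24,31,32&44&51,52,59,60\\
21&5,6,13,14&35&33,34,41,42&45&53,54,61,62\\
22&7,8,15,16&38&39,40,47,48&46&55,56,63,64
\end{array}
\]
The Ulrich bundle on the $64$-dimensional variety $F(1,5;17)$ is $E_\lambda$ with
\[\lambda=(76\,|\,49,49,43,43\,|\,43,42,41,40,31,26,17,12,3,2,1,0).\]
On $F(12,16;17)$ the corresponding bundle has
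\[\lambda+\rho=(92,90,88,86,76,70,60,54,44,42,40,38\,|\,37,36,29,28\,|\,0).\]
\end{example}

\begin{example}
Take $s=1$ and any $r\geq2$. Then $X$ consists of the numbers with $r$ octal digits, each equal to $0$ or $1$, and $Z=(2X-X)\setminus X$. With $\beta=2^r$, we obtain an Ulrich Schur bundle on $F(1,\beta+1;\beta^2+1)$, which has dimension $\beta^3$. For $r=3$ and $r=4$ these varieties are $F(1,9;65)$ and $F(1,17;257)$.
\end{example}

\begin{example}
For every $\beta$, the set $X=[1,\beta]$ forms an Ulrich pair with $Z=\{0\}$ and with $Z=\{0,\beta+1\}$. So $F(1,k;n)$ always has an Ulrich Schur bundle when $n\leq k+2$. By Corollary \ref{cor-class}, no other $n$ occurs for $k=4,6,7,8$. For $k=5$ the complete list of values is
\[n=6,\ 7,\qquad\text{and}\qquad n=4+\frac{4^{2s+1}+1}{5}=17,\ 209,\ 3281,\ \dots\]
\end{example}

\end{document}
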